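# The Ambrosetti–Brezis–Cerami theorem for quasilinear equations: measurable coefficients, strong singularities and critical growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $-\operatorname{div}a(x,\nabla u)=\lambda f(u)+g(u)$ with zero boundary values, where $f$ is sublinear or singular and $g$ is superlinear. We prove that there is $\Lambda\in(0,\infty)$ such that the problem has two positive solutions for $\lambda<\Lambda$, at least one for $\lambda=\Lambda$, and none for $\lambda>\Lambda$. The operator has Musielak–Orlicz growth and is only measurable in $x$, the domain is any bounded open set, and the singularity may have any strength. For the $p$-Laplacian the theorem includes the critical exponent for all $1<p<N$. We also show that it fails for Kirchhoff operators.

## 1. Introduction

Guarnotta and Winkert [GW] found two positive solutions of singular superlinear Kirchhoff problems in Musielak–Orlicz spaces for small values of a parameter $\lambda$. For the whole range of $\lambda$ one expects the following picture.

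> **(ABC)** There is $\Lambda\in(0,\infty)$ such that the problem has at least two positive solutions for $0<\lambda<\Lambda$, at least one for $\lambda=\Lambda$, and none for $\lambda>\Lambda$.

### Known results

Put $p^*=Np/(N-p)$ if $p<N$, and $p^*=\infty$ otherwise. On a smooth bounded domain, consider the model problem
$$-\Delta_pu=\lambda u^{\sigma-1}+u^{r-1},\qquad u>0,\qquad u|_{\partial\Omega}=0,\qquad \sigma<p<r\le p^*. \tag{1.1}$$

* **The Laplacian.** For $p=2$, (ABC) is due to Ambrosetti, Brezis and Cerami [ABC] when $1<\sigma<2$, to Haitao [Ha] when $0<\sigma<1$, and to Hirano, Saccon and Shioji [HSS] for all $\sigma<1$.
* **Subcritical growth, $p\ne2$.** (ABC) was proved by García Azorero, Manfredi and Peral [GMP] for $1<\sigma<p$, and by Giacomoni, Schindler and Takáč [GST] for $0<\sigma<1$. See [PRR] for autonomous nonhomogeneous operators.
* **Critical growth, $p\neq 2$.** For $\sigma>1$, García Azorero and Peral [GP] obtained a second solution for small $\lambda$ if $2N/(N+2)<p<3$, or if $p\ge3$ and $\sigma>p^*-2/(p-1)$. The global results of [FGU] and [GST] have restrictions of the same kind. For small $\lambda$ see also [Hs] and [KRS]. Mixed local–nonlocal operators are treated in [ML].
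* **Strong singularities ($\sigma\le0$), $p\ne2$.** Two solutions are known for small $\lambda$ [BG, SGS]. Santos, Giacomoni and Santos [SGS] obtain a solution at the extremal parameter for strictly convex domains and $r<p^*$, and leave the general case open.
* **Double phase and Musielak–Orlicz operators.** Two solutions are known for $0<\sigma<1$ and small $\lambda$; see [GW] and its references.

The usual proof of (ABC) for $p\ne2$ uses $C^1$ regularity up to the boundary and strong comparison arguments. These tools are unavailable in the generality of [GW], where minimizers can even be discontinuous [FMM].

### Results

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be any nonempty bounded open set. We consider
$$Lu:=-\operatorname{div}a(x,\nabla u)=h_\lambda(u):=\lambda f(u)+g(u),\qquad u>0,\qquad u|_{\partial\Omega}=0, \tag{$P_\lambda$}$$
where $a(x,\xi)=H'(x,|\xi|)\,\xi/|\xi|$. Primes denote derivatives in the second variable. We fix finite exponents $1<\ell\le p\le q<r\le p^*$ and assume the following.

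**(H)** $H$ is measurable in $x$. For a.e. $x$, $H(x,\cdot)\in C^1[0,\infty)\cap C^2(0,\infty)$, $H(x,0)=0$, $H'(x,s)>0$ for $s>0$, and
$$\ell-1\le \frac{sH''(x,s)}{H'(x,s)}\le q-1,\qquad H(x,1)\le C,\qquad H(x,s)\ge cs^p\ \text{ for } s\ge1 .$$

**(f)** $f:(0,\infty)\to(0,\infty)$ is continuous, and $f(s)/s^{\ell-1}$ decreases strictly from $+\infty$ to $0$. Near $0$, either $f$ is nonincreasing or $sf(s)$ is bounded.

**(g)** $g\in C[0,\infty)$, $0\le g(s)\le C(1+s^{r-1})$, and $g(s)=o(s^{q-1})$ as $s\to0$. For some $\nu>q$ and all large $s$, $0<\nu\int_0^sg\le sg(s)$.

**(C)** *Only if $r=p^*$:* $g(s)=s^{p^*-1}$ and $H(x,s)\ge s^p/p$. For $x$ in some ball contained in $\Omega$,
$$H(x,s)=H_0(s)\le s^p/p+C(1+s^{p_0}),\qquad\text{where } 0<p_0<p-1+p/N.$$

Condition (f) allows $f(s)=s^{\sigma-1}$ for every real $\sigma<\ell$, and also $f(s)=e^{1/s}$.

We write $H(\xi)$ for $H(x,|\xi|)$. Let $X=W_0^{1,H}(\Omega)$ be the completion of $C_c^\infty(\Omega)$ in the Luxemburg norm $\|u\|=\|\nabla u\|_H$. Strongly singular problems need not have finite energy solutions, so we use the customary definition. A **solution** is a function $u\in W^{1,1}_{\rm loc}(\Omega)$ such that:

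* $u>0$ a.e., and $(u-t)^+\in X$ for every $t>0$;
* $H(\nabla u)$ and the right-hand side are locally integrable, and the equation holds in distributions.

**Theorem A.** *Under these assumptions there is $\Lambda\in(0,\infty)$ such that:*

1. *for $0<\lambda<\Lambda$, $(P_\lambda)$ has two distinct solutions $u\le v$;*
2. *$(P_\Lambda)$ has a solution;*
3. *for $\lambda>\Lambda$, $(P_\lambda)$ has no solution.*

*All solutions are bounded. If $sf(s)$ is bounded near $0$, they belong to $X$ and satisfy the equation for all test functions in $X$.*

**Corollary.** *On every bounded open set, (ABC) holds for the right-hand side $\lambda u^{\sigma-1}+u^{r-1}$, with $\sigma,r\in\mathbb R$, and the following operators.*

* *$-\Delta_p$, whenever $\sigma<p<r\le p^*$.*
* *$-\operatorname{div}(|\nabla u|^{p-2}\nabla u+\mu(x)|\nabla u|^{q-2}\nabla u)$ with $0\le\mu\in L^\infty$, whenever $\sigma<p<q<r<p^*$. If $\mu$ vanishes on some ball, $r=p^*$ is allowed.*
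* *$-\Delta_p-\Delta_\ell$, whenever $\sigma<\ell<p<r<p^*$. If $\ell<p-1+p/N$, then $r=p^*$ is allowed.*

The first item settles (ABC) for (1.1) in the full range of exponents. It removes the restrictions of [GP, FGU, GST] and answers the question of [SGS] for $r\le p^*$. To my knowledge, Theorem A is also the first result of this type for general Musielak–Orlicz operators with no regularity in $x$. It includes the logarithmic double phase operators of [GW].

The Kirchhoff factor of [GW] cannot be included.

**Theorem B.** *Let $\Omega$ be the unit disc in $\mathbb R^2$. There are $b,\eta>0$, $r>2\eta+2$, and a positive decreasing $f\in C^1[0,\infty)$ with $sf'(s)/f(s)\ge-1/2$, such that*
$$-b\Big(\int_\Omega|\nabla u|^2\Big)^{\eta}\Delta u=\lambda f(u)+u^{r-1},\qquad 0<u\in H^1_0(\Omega),$$
*has a solution for $\lambda=1$ but has none for some $\lambda\in(0,1)$.*

These data satisfy the hypotheses of [GW], with $p=N=2$ and $p^*=\infty$.

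### Method

There are two main new ingredients.

The first is an inequality for bounded supersolutions (Lemma 4). It turns a.e. convergence into uniform convergence, although the functions need not be continuous. It also yields the mountain pass geometry. It thus replaces both the regularity theory and the strong comparison principle.

The second is a choice of path at the critical exponent (Section 6). We flatten the first solution on a ball of radius about $\varepsilon^{1/p}$ before adding a bubble of scale $\varepsilon$. This removes the gradient cross terms responsible for the earlier restrictions on $p$.

## 2. Preliminaries

Condition (H) gives
$$\ell H(s)\le sH'(s)\le qH(s),\qquad \min\{t^\ell,t^q\}H(s)\le H(ts)\le\max\{t^\ell,t^q\}H(s), \tag{2.1}$$
$$H'(s)t\le\varepsilon H(s)+C_\varepsilon H(t),\qquad H'(s)\le C\big(1+H(s)^{1-1/q}\big). \tag{2.2}$$

We use the following standard facts (see [HH]).

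* $X$ is reflexive and embeds in $W_0^{1,p}(\Omega)$. The number $\int H(\nabla u)$ lies between $\|u\|^\ell$ and $\|u\|^q$.
* A bounded sequence in $X$ that converges a.e. converges weakly in $X$. Since $X$ contains the compactly supported Lipschitz functions, it follows that $\Psi(u_1,u_2)\in X$ whenever $u_1,u_2\in X$ and $\Psi$ is Lipschitz with $\Psi(0)=0$.
* For $k\ge0$, the map $u\mapsto(u-k)^+$ is continuous on $X$.
* On $\delta+X$, $\delta\in\mathbb R$, the functional $\int H(\nabla u)$ is convex and $C^1$, with derivative $Lu\in X^*$.

Equations for functions in $\delta+X$ are understood in $X^*$.

Put $D(\xi,\eta)=H(|\xi|+|\eta|)\,|\eta|^2/(|\xi|+|\eta|)^2$, with $D(0,0)=0$. Then
$$(a(\xi+\eta)-a(\xi))\cdot\eta\ \ge\ H(\xi+\eta)-H(\xi)-a(\xi)\cdot\eta\ \ge\ cD(\xi,\eta). \tag{2.3}$$
The first inequality is convexity. The second follows from Taylor's formula. Indeed, the Hessian of $\zeta\mapsto H(\zeta)$ is at least $cH(\zeta)/|\zeta|^2$, and $|\xi+t\eta|\ge(|\xi|+|\eta|)/16$ for $t$ in a subset of $[0,\frac12]$ of measure at least $\frac14$.

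Considering $|\eta|\le|\xi|$ and $|\eta|>|\xi|$ separately, we also get
$$H'(|\xi|)|\eta|\le 2q\,H(\xi)^{1/2}D(\xi,\eta)^{1/2}+4qD(\xi,\eta),\qquad H(\eta)\le H(\xi)+4D(\xi,\eta). \tag{2.4}$$

We use De Giorgi's iteration lemma: if $0\le Y_{j+1}\le CB^jY_j^{1+\kappa}$ with $\kappa>0$, and $Y_0$ is small in terms of $C,B,\kappa$, then $Y_j\to0$.

**Lemma 1.** *Let $p<s\le p^*$ with $s<\infty$. Suppose that $u\geq0$, $(u-1)^+\in X$, and*
$$\int_{\{u>k\}}H(\nabla u)\le C_0\int_{\{u>k\}}u^s\qquad\text{for all }k\ge1.$$
*Then $u$ is bounded. If $s<p^*$, the bound depends on $u$ only through $C_0$ and an upper bound for $\|(u-1)^+\|$.*

*Proof.* Put $k_j=k(2-2^{-j})$ and $Y_j=\int((u-k_j)^+)^s$. On $\{u>k_{j+1}\}$ we have $1\le u\le2^{j+2}(u-k_j)$. Since $|\xi|^p\le C(1+H(\xi))$, Sobolev's inequality gives $Y_{j+1}\le C(2^{js}Y_j)^{s/p}$, with $C$ independent of $k$. So $u\le2k$ as soon as $Y_0$ is small. Finally, $Y_0\to0$ as $k\to\infty$, and this is uniform for bounded $\|(u-1)^+\|$ if $s<p^*$. ∎

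The next lemma is the argument of Boccardo and Murat [BM].

**Lemma 2.** *Let $\phi_n$ be bounded in $X$ and converge a.e. to $\phi$. Suppose that*
$$|\langle L\phi_n,\psi\rangle|\le C\|\psi\|_\infty+o(1)\|\psi\|\qquad\text{for all }\psi\in X\cap L^\infty.$$
*Then, along a subsequence, $\nabla\phi_n\to\nabla\phi$ a.e. and $L\phi_n\rightharpoonup L\phi$.*

*Proof.* Let $\psi_n$ be $\phi_n-\phi$ truncated at the levels $\pm\varepsilon$. Then $\psi_n\rightharpoonup0$, so (2.3) gives
$$\limsup_n\int_{\{|\phi_n-\phi|<\varepsilon\}}D(\nabla\phi,\nabla\phi_n-\nabla\phi)\le C\varepsilon .$$
Hence $D(\nabla\phi,\nabla\phi_n-\nabla\phi)\to0$ in measure, which gives the first claim. The second follows from (2.2) and Vitali's theorem. ∎

**Lemma 3.** *Suppose that $Lu=F\ge0$ in distributions, with $F,H(\nabla u)\in L^1_{\rm loc}$. If $0\le\varphi\in X$ and $\int_{\{\varphi>0\}}H(\nabla u)<\infty$, then $\int a(\nabla u)\cdot\nabla\varphi=\int F\varphi$.*

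*Proof.* If $\varphi$ is bounded and has compact support, approximate it in $X$ by uniformly bounded smooth functions supported in a fixed compact set. In general, take $\psi_n\in C_c^\infty$ converging to $\varphi$ in $X$ and a.e., and test with $\varphi_n=\min\{\varphi,\psi_n^+\}$. The left sides converge because $\varphi_n\to\varphi$ in $X$ and $\nabla\varphi_n=0$ a.e. on $\{\varphi=0\}$. The right sides converge by Fatou's lemma and the bound $\varphi_n\le\varphi$. ∎

These lemmas prove the last two sentences of Theorem A. Testing a solution with $(u-k)^+$ gives
$$\int_{\{u>k\}}H(\nabla u)\le\int_{\{u>k\}}h_\lambda(u)u\qquad(k>0).$$
So $u$ is bounded, by Lemma 1 with $s=r$. If $sf(s)$ is bounded near $0$, letting $k\to0$ gives $u\in X$. Lemma 3 then applies to every nonnegative $\varphi\in X$.

## 3. Two estimates for supersolutions

When $\ell<2$, the quantity $D(\xi,\eta)$ need not control $H(\eta)$. The next lemma shows that it does so after integration, above any positive level, when $\xi$ is the gradient of a bounded supersolution. The constant does not depend on the energy of the supersolution.

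**Lemma 4.** *Let $W\in\delta+X$ satisfy $0\le W\le K$ and $LW\ge0$. Then, for $0\le w\in X$ and $0<t\le1$,*
$$\int_{\{w>t\}}H(\nabla w)\le\frac{C(\ell,q,K)}{t^2}\int_\Omega D(\nabla W,\nabla w).$$

*Proof.* Put $\phi=\min\{w/t,1\}$ and $D=D(\nabla W,\nabla w)$. Test $LW\ge0$ with $(K-W)\phi^2$. By (2.1) and (2.4),
$$\int\phi^2H(\nabla W)\le\frac{2K}t\int\phi\,H'(|\nabla W|)|\nabla w|\le\frac12\int\phi^2H(\nabla W)+\frac C{t^2}\int D.$$
Thus $\int_{\{w>t\}}H(\nabla W)\le Ct^{-2}\int D$. Now use the second inequality in (2.4). ∎

Put $\theta(s)=s/\max\{s^\ell,s^q\}$. By (f) and (g),
$$f(s)\theta(s)\to\infty\ \text{ as }s\to0,\qquad g(s)\theta(s)\to\infty\ \text{ as }s\to\infty. \tag{3.1}$$

**Lemma 5.** *Let $u\in\delta+X$ satisfy $u\ge\delta>0$ and $Lu=F\ge0$. For every $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$,*
$$\int\zeta^q\Big(F\theta(u)+\frac{\theta(u)}uH(\nabla u)\Big)\le C(\ell,q)\int H(\nabla\zeta).$$

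*Proof.* Test with $\zeta^q\theta(u)$ and use $-\theta'(s)\ge(\ell-1)\theta(s)/s$. This gives
$$\int\zeta^qF\theta(u)+(\ell-1)\int\zeta^q\frac{\theta(u)}uH(\nabla u)\le q\int_{\{\zeta>0\}}\zeta^q\frac{\theta(u)}u\,H'(|\nabla u|)\,\frac{u|\nabla\zeta|}\zeta .$$
Apply (2.2) on the right, and note that $H(u|\nabla\zeta|/\zeta)\le\frac u{\theta(u)}\zeta^{-q}H(\nabla\zeta)$ by (2.1). ∎

We will solve problems with boundary value $\delta>0$ and then let $\delta\to0$, using the following lemma.

**Lemma 6.** *Let $0<\delta_n\to0$ and $\kappa\in\{0,1\}$, and let $b_n\to b$ in $L^\infty$ with $\inf b>0$. Suppose that $u_n\in\delta_n+X$ is bounded in $L^r$, that $u_n\ge\delta_n$, and that*
$$Lu_n=F_n:=b_nf(u_n)+\kappa g(u_n).$$
*Then a subsequence converges a.e. to a solution of $Lu=bf(u)+\kappa g(u)$.*

*Proof.* Fix $t>0$ and take $n$ large. On $\{u_n>t\}$ we have $F_n\le C_tu_n^{r-1}$. Testing with $(u_n-t)^+$ shows that these functions are bounded in $X$. By a diagonal argument, $u_n\to u$ a.e., with $(u-t)^+\in X$ for every $t>0$.

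Lemma 5, (3.1) and Fatou's lemma give $u>0$ a.e. Lemma 5 and the bound on $(u_n-1)^+$ also show that $H(\nabla u_n)$ is bounded in $L^1_{\rm loc}$. Hence $u\in W^{1,1}_{\rm loc}$ and $H(\nabla u)\in L^1_{\rm loc}$.

Let $\chi=\min\{(u_n-t)^+/\varepsilon,1\}$. Then $a(\nabla u_n)\cdot\nabla\chi\ge0$, and its integral equals $\int F_n\chi$. Testing with $\psi\chi$ and letting $\varepsilon\to0$ therefore gives
$$|\langle L((u_n-t)^+),\psi\rangle|\le2\|\psi\|_\infty\int_{\{u_n>t\}}F_n\le C_t\|\psi\|_\infty .$$
By Lemma 2 and the positivity of $u$, we have $\nabla u_n\to\nabla u$ a.e. along a subsequence. By (2.2), $a(\nabla u_n)\to a(\nabla u)$ in $L^1_{\rm loc}$.

Finally, $F_n$ is locally equi-integrable. Indeed, $F_n1_{\{u_n>t\}}$ is bounded in $L^{r/(r-1)}$, and Lemma 5 gives $\int_{\{u_n\le t\}}\zeta^qF_n\le C_\zeta t^{\ell-1}$ for $t\le1$. So the equation passes to the limit. ∎

## 4. The threshold

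A **barrier for $\lambda$** is a bounded function $W\in\delta_0+X$, for some $\delta_0>0$, such that
$$W\ge\delta_0,\qquad LW\in L^\infty,\qquad LW\ge h_\lambda(W).$$
It is then also a barrier for every smaller parameter. Define
$$\Lambda=\sup\{\lambda>0:\text{ there is a barrier for }\lambda\}.$$

**Lemma 7.** $0<\Lambda<\infty$.

*Proof.* For $0<\varepsilon\le1$, let $\omega\in X$ solve $L\omega=\varepsilon^{q-1}$. It exists by minimization and is nonnegative. Put $z=\omega/\varepsilon$. Testing with $(\omega-\varepsilon k)^+$ and using (2.1) gives
$$\int_{\{z>k\}}H(\nabla z)\le\int_{\{z>k\}}z\qquad(k\ge0).$$
So $z$ is bounded in $X$, and then in $L^\infty$ by Lemma 1, uniformly in $\varepsilon$. Thus $W=\varepsilon+\omega$ satisfies $\varepsilon\le W\le C\varepsilon$. Fix $\varepsilon$ so small that $g(W)\le\varepsilon^{q-1}/2$. Then $W$ is a barrier for all small $\lambda$.

If $\lambda$ has a barrier, Lemma 5 with a fixed $\zeta\not\equiv0$ gives $\inf_{s>0}h_\lambda(s)\theta(s)\le C$. By (3.1), this infimum tends to infinity with $\lambda$. ∎

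To prove nonexistence we must construct barriers from solutions. We first extend the uniqueness theorem of Díaz and Saá [DS] to solutions that may have infinite energy.

**Lemma 8.** *Let $b\in L^\infty$ with $\inf b>0$. Then $Lu=bf(u)$ has at most one bounded solution.*

*Proof.* Let $u,v\le K$ be solutions, and let $\varepsilon>0$.

Take a compactly supported Lipschitz function $\zeta$ with $0\le\zeta\le1$. The function $\zeta^q(K-v)$ belongs to $X$, being the weak limit of $\zeta^q(K-\max\{v,t\})$ as $t\to0$. Testing the equation for $v$ with it, and using (2.1) and (2.2), gives
$$\int\zeta^qH(\nabla v)\le C\int H(\nabla\zeta).$$
By Fatou's lemma this extends to all $\zeta\in X$ with $0\le\zeta\le1$. Choosing $\zeta=\min\{1,(2u/\varepsilon-1)^+\}$ yields
$$\int_{\{u>\varepsilon\}}H(\nabla v)<\infty. \tag{4.1}$$

Put $v_\varepsilon=v+\varepsilon$ and
$$\phi=(u^\ell-v_\varepsilon^\ell)^+,\qquad \varphi_1=\phi\,u^{1-\ell},\qquad \varphi_2=\phi\,v_\varepsilon^{1-\ell}.$$
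Both $\varphi_i$ belong to $X$. Indeed, replacing $v$ by $\max\{v,t\}$ gives Lipschitz functions of $(u-\varepsilon)^+$ and $(v-t)^+$, which stay bounded in $X$ as $t\to0$ by (4.1). Both $\varphi_i$ vanish on $\{u\le\varepsilon\}$, so they are admissible in Lemma 3.

By (H), the function $t\mapsto H(t^{1/\ell})$ is convex and increasing. The function $(w,\xi)\mapsto|\xi|^\ell w^{1-\ell}$ is convex for $w>0$. Hence $(w,\xi)\mapsto H(|\xi|w^{1/\ell-1}/\ell)$ is convex. Monotonicity of its gradient at the points $(u^\ell,\nabla u^\ell)$ and $(v_\varepsilon^\ell,\nabla v_\varepsilon^\ell)$ gives
$$a(\nabla u)\cdot\nabla\varphi_1\ge a(\nabla v)\cdot\nabla\varphi_2\quad\text{a.e.}$$
Therefore
$$0\le\int b\Big(\frac{f(u)}{u^{\ell-1}}-\frac{f(v)}{v_\varepsilon^{\ell-1}}\Big)(u^\ell-v_\varepsilon^\ell)^+ .$$
The integrand is at most $b\,u\,(f(u)-f(v))^+1_{\{u>v\}}$, which is bounded by the last condition in (f). By Fatou's lemma the inequality also holds with $\varepsilon=0$. Since $f(s)/s^{\ell-1}$ is strictly decreasing, $u\le v$. By symmetry, $u=v$. ∎

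**Proposition 9.** *If $(P_{\lambda'})$ has a solution $U$, then every $\lambda\in(0,\lambda')$ has a barrier. In particular, part 3 of Theorem A holds.*

*Proof.* The quotient $g/f$ extends continuously to $[0,\infty)$, and $U$ is bounded. So $b=\lambda'+(g/f)(U)$ is bounded, and $LU=bf(U)$.

Take $1>\delta_n\to0$, and let $W_n$ minimize
$$\int\Big(H(\nabla v)-b\int_{\delta_n}^vf(\max\{s,\delta_n\})\,ds\Big)$$
on $\delta_n+X$. This functional is coercive because $f(s)=o(s^{\ell-1})$ at infinity. We have $W_n\ge\delta_n$ and $LW_n=bf(W_n)$. Testing with $(W_n-1)^+$ bounds these functions in $X$. Lemma 1, with any $s\in(p,p^*)$, then gives $W_n\le K$ for all $n$. By Lemmas 6 and 8, $W_n\to U$ a.e. along a subsequence.

We claim that the convergence is uniform. Fix $\tau\in(0,1)$ and take $m,n$ so large that $\delta_m,\delta_n<\tau$. For $k\ge\tau$ put
$$w=(W_m-W_n-k)^+\in X,\qquad A(k)=\{w>0\}.$$
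On $A(k)$ we have $W_m\ge\tau$, so $LW_m\le C_\tau$ there. Since $LW_n\ge0$, (2.3) gives
$$c\int D(\nabla W_n,\nabla w)\le\langle LW_m-LW_n,w\rangle\le C_\tau|A(k)|.$$
For $0<t\le1$, the Sobolev inequality in $W_0^{1,1}$ and Lemma 4 yield
$$t\,|A(k+2t)|^{1-1/N}\le C\int_{\{w>t\}}|\nabla w|\le C\int_{\{w>t\}}\big(1+H(\nabla w)\big)\le C_\tau t^{-2}|A(k)|.$$
Thus $Y_j=|A(\tau(2-2^{-j}))|$ satisfies $Y_{j+1}\le C_\tau B^jY_j^{N/(N-1)}$, with constants independent of $m$ and $n$. By the a.e. convergence, $Y_0\to0$ as $m,n\to\infty$. Hence $W_m\le W_n+2\tau$ for all large $m,n$, which proves the claim.

For large $n$ we now have $b\ge\lambda+(g/f)(W_n)$. This says that $LW_n\ge h_\lambda(W_n)$. ∎

### Minimization below a barrier

Let $W\in\delta_0+X$ be a barrier for $\lambda$, and write $h=h_\lambda$. For $0<\delta<\delta_0$ put
$$\Sigma_\delta=\{u\in\delta+X:\ \delta\le u\le W,\ Lu=h(u)\}.$$
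Let $\underline u$ be either the constant $\delta$ or an element of $\Sigma_\delta$. Define a $C^1$ functional on $\delta+X$ by
$$I_{\underline u}(v)=\int\Big(H(\nabla v)-H(\nabla\underline u)-\int_{\underline u}^vh(\max\{s,\underline u\})\,ds\Big).$$

**Lemma 10.** *The minimum of $I_{\underline u}$ on $\{v\in\delta+X:v\le W\}$ is attained at some $u\in\Sigma_\delta$ with $u\ge\underline u$.*

*Proof.* Replace the nonlinearity by $h(W)$ for $s>W$. This does not change the functional on $\{v\le W\}$. The new nonlinearity is bounded, so the new functional has a global minimizer $u$. Test its equation with $(\underline u-u)^+$ and $(u-W)^+$. Since $L\underline u\le h(\underline u)$ and $LW\ge h(W)$, (2.3) gives $\underline u\le u\le W$. ∎

For a fixed $K\ge1$ and $0\le y\in X$, set
$$E(y)=\int\Big(H(\nabla y)-\int_K^{K+y}h\Big),\qquad Q(y)=\int\big(a(\nabla y)\cdot\nabla y-h(K+y)y\big).$$
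Fix $\nu'\in(q,\nu)$. By (f) and (g), uniformly for $\lambda\le\Lambda$,
$$\nu'\int_K^{K+s}h\le s\,h(K+s)+C\qquad(s\ge0). \tag{4.2}$$
Consequently,
$$E(y)-\frac1{\nu'}Q(y)\ge\Big(1-\frac q{\nu'}\Big)\int H(\nabla y)-C. \tag{4.3}$$

**Proof of part 2 of Theorem A.** Take $\lambda_n\uparrow\Lambda$ and corresponding barriers. Choose $\delta_n<1/n$ smaller than their boundary values. Let $u_n$ be given by Lemma 10 with $\underline u=\delta_n$. Put $K=1$ and $y_n=(u_n-1)^+$.

Comparing $u_n$ with $\min\{u_n,1\}$ gives $E(y_n)\le0$, and the equation gives $Q(y_n)=0$. By (4.3), $y_n$ is bounded in $X$. Lemma 6 now yields a solution of $(P_\Lambda)$. ∎

## 5. Two solutions for every $\lambda<\Lambda$

Fix $\lambda\in(0,\Lambda)$ and write $h=h_\lambda$. Let $W\in\delta_0+X$ be a barrier for some $\lambda'>\lambda$, and put $K=\|W\|_\infty+1$.

Since $LW\ge h(W)+(\lambda'-\lambda)f(W)$, and $W$ takes values in a compact subset of $(0,\infty)$, there are $\tau\in(0,\frac12]$ and $c_0>0$ such that
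$$h(W+s)-LW\le-c_0+Cs^{r-1}1_{\{s>2\tau\}}\qquad(s\ge0). \tag{5.1}$$
Write $Z(v)=(v-W-\tau)^+$. Unless indicated otherwise, constants do not depend on $\delta\in(0,\delta_0)$.

### Step 1. The first solution and the mountain pass geometry

The set $\Sigma_\delta$ is nonempty by Lemma 10. It is bounded in $\delta+X$, and it is compact in $L^1$ by Lemma 2. Choose $u_\delta\in\Sigma_\delta$ maximizing $\int u$, and put $I_\delta=I_{u_\delta}$. Then
$$v\in\Sigma_\delta,\quad v\ge u_\delta\quad\Longrightarrow\quad v=u_\delta. \tag{5.2}$$
By Lemma 10 and (5.2), $I_\delta(v)\ge I_\delta(u_\delta)=0$ whenever $v\le W$.

Given $v\in\delta+X$, put $w=(v-W)^+$ and $z=Z(v)=(w-\tau)^+$. We split the energy at the supersolution, in the spirit of Alama and Tarantello [AT]:
$$I_\delta(v)=I_\delta(\min\{v,W\})+\int\Big(H(\nabla W+\nabla w)-H(\nabla W)-\int_W^{W+w}h\Big).$$
By (2.3) and (5.1), the last integral is at least $c\int D(\nabla W,\nabla w)-C\int z^r$. Lemma 4 gives
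$$I_\delta(v)\ge c\int H(\nabla z)-C\int z^r. \tag{5.3}$$
Since $r>q$, there are $\rho_0,\alpha>0$ such that
$$I_\delta(v)\ge0\ \text{ if }\|Z(v)\|\le\rho_0,\qquad I_\delta(v)\ge\alpha\ \text{ if }\|Z(v)\|=\rho_0. \tag{5.4}$$

Suppose in addition that $v\ge\delta$ and $Lv=h(v)$. The same estimates give
$$c\int H(\nabla z)\le\langle Lv-LW,w\rangle\le-c_0\int w+C\int z^r .$$
If $w\ne0$, this forces $z\ne0$ and $\min\{\|z\|_r^\ell,\|z\|_r^q\}\le C\|z\|_r^r$. So there is $\rho_1>0$ such that every such $v$ satisfies
$$v\le W\qquad\text{or}\qquad\|Z(v)\|_r\ge\rho_1. \tag{5.5}$$

### Step 2. A uniform upper bound

When $p<N$, let $S$ be the best constant in $S\|u\|_{p^*}^p\le\|\nabla u\|_p^p$.

**Proposition 11.** *There is a number $\bar c$ such that, for each $\delta\in(0,\delta_0)$, some path in $\{I_\delta\le\bar c\}$ joins $u_\delta$ to a point $e_\delta$ with $I_\delta(e_\delta)<0$. If $r=p^*$, one can take $\bar c<S^{N/p}/N$.*

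We prove this in Section 6.

### Step 3. Ruling out concentration

**Lemma 12.** *Let $\delta_n\in(0,\delta_0)$ and $v_n\in\delta_n+X$ satisfy $\limsup I_{\delta_n}(v_n)\le\bar c$ and $I_{\delta_n}'(v_n)\to0$ in $X^*$. Then $y_n=(v_n-K)^+$ is bounded in $X$. If also $v_n\to v$ a.e. and $v\le W$, then $y_n\to0$ in $L^r$.*

*Proof.* We have
$$I_{\delta_n}(v_n)=I_{\delta_n}(\min\{v_n,K\})+E(y_n),\qquad Q(y_n)=\langle I_{\delta_n}'(v_n),y_n\rangle=o(1)\|y_n\|.$$
Applying (5.3) to $\min\{v_n,K\}$ gives
$$E(y_n)\le\bar c+o(1)+C\,|\{v_n>W+\tau\}|. \tag{5.6}$$
By (4.3), $y_n$ is bounded in $X$.

Suppose that $v_n\to v\le W$ a.e. Then $y_n\to0$ in $L^s$ for every $s<p^*$. This finishes the proof if $r<p^*$.

Let $r=p^*$, and suppose that $\|y_n\|_r\to A>0$ along a subsequence. For every $\varepsilon>0$ we have $|h(K+s)-s^{r-1}|\le\varepsilon s^{r-1}+C_\varepsilon$. Hence
$$\int a(\nabla y_n)\cdot\nabla y_n=A^r+o(1),\qquad E(y_n)=\int H(\nabla y_n)-\frac{A^r}r+o(1).$$
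Since $H'(s)/s^{r-1}$ is nonincreasing, for every $t>0$ we have
$$H(s)\ge H(ts)-\frac{t^r-1}r\,sH'(s).$$
Using $H(ts)\ge(ts)^p/p$ and Sobolev's inequality, we obtain
$$\liminf E(y_n)\ge\sup_{t>0}\Big(\frac Sp(tA)^p-\frac{(tA)^r}r\Big)=\frac{S^{N/p}}N>\bar c .$$
This contradicts (5.6), whose last term tends to zero. ∎

### Step 4. A second solution with boundary value $\delta$

Fix $\delta$. By (5.4), every path from $u_\delta$ to $e_\delta$ meets $\{I_\delta\ge\alpha\}$. The mountain pass theorem without a compactness assumption [BN, Theorem 2.2] gives $v_j\in\delta+X$ with
$$I_\delta(v_j)\to c_\delta\in[\alpha,\bar c],\qquad I_\delta'(v_j)\to0.$$
By Lemma 12, $v_j^+$ is bounded in $L^r$. The upper bound on $I_\delta(v_j)$ then bounds $\int H(\nabla v_j)$.

Write $\tilde h(s)=h(\max\{s,u_\delta\})$. By Lemma 2, a subsequence converges to some $v_\delta$ weakly, in $L^1$ and a.e., and the gradients converge a.e. Moreover $Lv_\delta=\tilde h(v_\delta)$. Testing with $(u_\delta-v_\delta)^+$ gives $v_\delta\ge u_\delta$, so $Lv_\delta=h(v_\delta)$.

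Up to an additive constant, $I_\delta(v_j)-\frac1q\langle I_\delta'(v_j),v_j-\delta\rangle$ is the integral of
$$\Big[H(\nabla v_j)-\frac1q\,a(\nabla v_j)\cdot\nabla v_j\Big]+\Big[\frac1q\,\tilde h(v_j)(v_j-\delta)-\int_{u_\delta}^{v_j}\tilde h\Big].$$
The first bracket is nonnegative. By (4.2), the second is at least $-C_\delta(1+|v_j|)$. Fatou's lemma and $I_\delta'(v_\delta)=0$ give
$$I_\delta(v_\delta)\le c_\delta\le\bar c. \tag{5.7}$$

Suppose that $v_\delta\le W$. Then $v_\delta=u_\delta$ by (5.2). By Lemma 12, $\max\{v_j,u_\delta\}\to u_\delta$ in $L^r$. Hence $\tilde h(v_j)\to h(u_\delta)$ in $L^{r/(r-1)}$, and $\int\!\int_{u_\delta}^{v_j}\tilde h\to0$. By convexity,
$$I_\delta(v_j)\le\langle Lv_j,v_j-u_\delta\rangle+o(1)=\int\tilde h(v_j)(v_j-u_\delta)+o(1)\to0 .$$
This contradicts $c_\delta\ge\alpha$. By (5.5), therefore,
$$\|Z(v_\delta)\|_r\ge\rho_1. \tag{5.8}$$

### Step 5. The limit $\delta\to0$

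Take $\delta_n\to0$. By (5.7) and Lemma 12, $v_{\delta_n}$ is bounded in $L^r$. By Lemma 6, along a subsequence, $u_{\delta_n}\to u$ and $v_{\delta_n}\to v$ a.e., where $u$ and $v$ solve $(P_\lambda)$. We have $u\le v$ and $u\le W$.

If $v\le W$, then Lemma 12 gives
$$Z(v_{\delta_n})\le(v_{\delta_n}-K)^++K1_{\{v_{\delta_n}>W+\tau\}}\to0\quad\text{in }L^r,$$
contrary to (5.8). Hence $v\ne u$. This proves part 1 of Theorem A, given Proposition 11.

## 6. Proof of Proposition 11

Write $u=u_\delta$, and recall that $u\le K$.

**The subcritical case.** By Lemma 5, $H(\nabla u)$ is bounded in $L^1_{\rm loc}$, uniformly in $\delta$. Fix a nonzero $\zeta\in C_c^\infty(\Omega)$ with $\zeta\geq0$. Since $\int_0^sg\ge cs^\nu-C$,
$$I_\delta(u+t\zeta)\le C(1+t^q)-ct^\nu\qquad(t\ge0).$$
As $\nu>q$, this ray gives the required path.

**The critical case $r=p^*$.** Choose coordinates and $R>0$ so that $\overline{B_{8R}}$ lies in the ball of (C). We use two interior estimates of Lieberman [Li] for operators satisfying (H) that do not depend on $x$.

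* A nonnegative supersolution in $B_{8R}$ satisfies $\|u\|_{L^s(B_{2R})}\le C\inf_{B_{2R}}u$ for some $s>0$.
* If $Lu=F$ in $B_{2R}$, then $\sup_{B_R}|\nabla u|$ is bounded in terms of $H_0$, $N$, $R$, $\|u\|_{L^\infty(B_{2R})}$ and $\|F\|_{L^\infty(B_{2R})}$.

By Lemma 5 and (3.1), $u$ exceeds a fixed positive constant on at least half of $B_{2R}$. So there are $m,C>0$, independent of $\delta$, with
$$u\ge m\ \text{ in }B_{2R},\qquad|\nabla u|\le C\ \text{ in }B_R .$$

Let $U_\varepsilon(x)=\varepsilon^{-(N-p)/p}U(x/\varepsilon)$, where
$$U(x)=c_{N,p}\big(1+|x|^{p/(p-1)}\big)^{-(N-p)/p}$$
is the Aubin–Talenti function [Ta], normalized by $\int_{\mathbb R^N}|\nabla U|^p=\int_{\mathbb R^N}U^r=S^{N/p}$. Then
$$U_\varepsilon(x)\le c_{N,p}\big(\varepsilon^{1/p}/|x|\big)^{(N-p)/(p-1)}. \tag{6.1}$$

Fix $T>1$ with $T^p/p-T^r/r<0$, and put
$$\beta=\frac m{2T},\qquad V=(U_\varepsilon-\beta)^+ .$$
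By (6.1), $V$ is supported in $B_\rho$, where $\rho=A\varepsilon^{1/p}$ and $A$ is a fixed constant. For small $\varepsilon$,
$$\int_{\{U_\varepsilon\le\beta\}}U_\varepsilon^r\le C\varepsilon^{N/p},\qquad\int_{\{V>0\}}U_\varepsilon^{r-1}\ge\int_{B_\varepsilon}U_\varepsilon^{r-1}=c\,\varepsilon^{(N-p)/p}. \tag{6.2}$$
The first bound follows by using $U_\varepsilon\le\beta$ inside $B_\rho$ and (6.1) outside.

Since $N(p-1)/(N-1)<p-1+p/N$, we may increase $p_0$ so that it lies between these two numbers. Then $|\nabla U|^{p_0}$ is integrable, and
$$\int|\nabla U_\varepsilon|^{p_0}=C\varepsilon^{N(p-p_0)/p}=o\big(\varepsilon^{(N-p)/p}\big). \tag{6.3}$$

*First part of the path: flatten $u$.* Assume $2\rho<R$. Let $\chi$ be a cutoff supported in $B_{2\rho}$, with $\chi=1$ on $B_\rho$, $0\le\chi\le1$ and $|\nabla\chi|\le C/\rho$. Put
$$M=\max_{\overline{B_{2\rho}}}u\in[m,K],\qquad\tilde u=u+\chi\,(M-u).$$
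On $B_{2\rho}$ we have $0\le M-u\le C\rho$, so $|\nabla\tilde u|\le C$ there. Along the segment from $u$ to $\tilde u$, therefore,
$$I_\delta\le C\rho^N\le C\varepsilon^{N/p}.$$

*Second part of the path: add the bubble.* Consider $\tilde u+tV$ for $0\le t\le T$. On the support of $V$, the function $\tilde u$ equals the constant $M\ge u$. Hence
$$I_\delta(\tilde u+tV)=I_\delta(\tilde u)+\int_{\{V>0\}}\Big(H_0(t|\nabla U_\varepsilon|)-\int_M^{M+tV}h\Big).$$
On $\{V>0\}$ we have $M+tV\ge tU_\varepsilon+m/2$. Since $h(s)\ge s^{r-1}$, convexity of $s\mapsto s^r$ gives
$$\int_M^{M+tV}h\ge\frac{t^r}rU_\varepsilon^r+\frac m2\,t^{r-1}U_\varepsilon^{r-1}-\frac{K^r}r .$$
Combining this with (C), (6.2) and (6.3), we obtain
$$I_\delta(\tilde u+tV)\le\Big(\frac{t^p}p-\frac{t^r}r\Big)S^{N/p}-c\,t^{r-1}\varepsilon^{(N-p)/p}+o\big(\varepsilon^{(N-p)/p}\big),$$
uniformly in $\delta$ and in $t\in[0,T]$.

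The first term is at most $S^{N/p}/N$, and for $t\le\frac12$ it stays below this value by a fixed amount. For $t\ge\frac12$ the second term dominates the error. So for one small $\varepsilon$, independent of $\delta$, the whole path lies below a fixed level $\bar c<S^{N/p}/N$, and $I_\delta(\tilde u+TV)<0$.

This proves Proposition 11 and completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

Put $e(v)=\int|\nabla v|^2$, and let $\lambda_1$ be the first Dirichlet eigenvalue of the disc. All positive $H_0^1$ solutions below are classical by elliptic regularity. They are radially decreasing by [GNN], since the nonlinearities are $C^1$.

**Step 1. An energy bound.** Let $e_r$ be the supremum of $e(v)$ over all $\mu\ge0$ and all positive $v\in H_0^1$ with $-\Delta v=\mu+v^{r-1}$. We show that
$$\limsup_{r\to\infty}e_r\le2\pi. \tag{7.1}$$

Write $v(x)=V(|x|^2)$, $\alpha=V(0)$ and $\omega(s)=-sV'(s)$. Then
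$$4\omega'=\mu+V^{r-1},\qquad e(v)=4\pi\int_0^1\omega\,|V'|\,ds.$$
So $\omega$ is increasing and concave with $\omega(0)=0$. Hence $\omega'\le\omega/s=-V'$.

For $0<k<\alpha$, define $s_k$ by $V(s_k)=k$. On $\{|x|^2<s_k\}$ we have $-\Delta v\ge k^{r-2}v$ and $v>0$, so $k^{r-2}\le\lambda_1/s_k$. Therefore
$$k=\int_{s_k}^1\frac{\omega}s\,ds\ge\omega(s_k)\log\frac1{s_k}\ge\omega(s_k)\log\frac{k^{r-2}}{\lambda_1}. \tag{7.2}$$

First take $k=(1-1/r)\alpha$. On $[0,s_k]$, the function $\omega'$ varies by a factor of at most $(1-1/r)^{1-r}<3$. Thus
$$\frac\alpha r=\int_0^{s_k}\frac\omega s\,ds\le s_k\,\omega'(0)\le3\omega(s_k).$$
By (7.2), $\log(k^{r-2}/\lambda_1)\le3r$. So $\alpha$ is bounded by an absolute constant for $r\ge4$.

Now fix any $k>1$, and put $s_k=0$ if $\alpha\le k$. By (7.2), $\omega(s_k)\to0$ as $r\to\infty$, uniformly in $v$. The inequality $\omega'\le-V'$ gives $\omega\le\omega(s_k)+(k-V)^+$. Hence
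$$e(v)\le4\pi\alpha\,\omega(s_k)+2\pi k^2 .$$
Letting $r\to\infty$ and then $k\downarrow1$ proves (7.1).

**Step 2. The choice of $f$ and $r$.** With $c=1/10$ and $\beta=0.99$, put
$$v_0=\beta(1-|x|^2)(1+c|x|^2).$$
Direct computation gives
$$e_0:=e(v_0)=2\pi\beta^2\Big(1+\frac{2c}3+\frac{c^2}3\Big)>2\pi,\qquad-\Delta v_0=4\beta\big(1-c+4c|x|^2\big).$$
Thus $-\Delta v_0=f_0(v_0)$, where $f_0$ is smooth, positive and decreasing on $[0,\beta]$, and
$$\Big|\frac{sf_0'(s)}{f_0(s)}\Big|\le\frac{4c}{(1-c)^2}<\frac12 .$$

Put $f(s)=f_0(s)-s^{r-1}$ on $[0,\beta]$. As $r\to\infty$, $s^{r-1}\to0$ in $C^1[0,\beta]$. So we can fix $r$ so large that $f>0$, $sf'/f\ge-1/2$, and $e_r<e_0$. Extend $f$ beyond $\beta$ by the power function that makes it $C^1$. For every $\eta>0$, the function $v_0$ solves the Kirchhoff problem with $b=e_0^{-\eta}$ and $\lambda=1$.

**Step 3. Nonexistence.** Define $\eta_n$ by $(r-2)/\eta_n=2+1/n$, so that $r>2\eta_n+2$. Suppose that, for every $n\ge2$, the problem with $\eta=\eta_n$, $b=e_0^{-\eta_n}$ and $\lambda=1/n$ has a solution $u_n$.

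Define $\kappa_n>0$ by $\kappa_n^{r-2}=(e(u_n)/e_0)^{\eta_n}$, and put $v_n=u_n/\kappa_n$. Then
$$-\Delta v_n=\mu_nf(\kappa_nv_n)+v_n^{r-1},\qquad\mu_n=\frac{\kappa_n^{1-r}}n,\qquad e(v_n)=e_0\,\kappa_n^{1/n}.$$

Testing with the first eigenfunction shows that $\mu_nf(\kappa_nv_n)+v_n^{r-1}\le\lambda_1v_n$ at some point. At that point $v_n\le s_0:=\lambda_1^{1/(r-2)}$, so $\mu_nf(\kappa_ns_0)\le\lambda_1s_0$. This bounds $\mu_n$ when $\kappa_n\le1$. When $\kappa_n\ge1$ we have $\mu_n\le1/n$. Thus $\mu_n\le C$, which gives $\kappa_n\ge(Cn)^{-1/(r-1)}$ and
$$\liminf e(v_n)\ge e_0 .$$

Since $0\le-\Delta v_n-v_n^{r-1}\le C$, the functions $v_n$ are uniformly bounded. Otherwise the Gidas–Spruck blow-up [GS] at the maximum point $0$ would give $w\ge0$ on $\mathbb R^2$ with $-\Delta w=w^{r-1}$ and $w(0)=1$. This is impossible, because nonnegative superharmonic functions on the plane are constant.

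So a subsequence converges in $C^1(\overline\Omega)$ to some $v$. Along a further subsequence $\mu_n$ converges, and either $\kappa_n\to0$ or $\mu_n\to0$. In both cases $-\Delta v=\mu+v^{r-1}$ for a constant $\mu\ge0$. Since $e(v)\ge e_0$, the function $v$ is nonzero, hence positive. But then $e_r\ge e_0$, a contradiction. ∎
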